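\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Local densities of ramified hermitian lattices]
{Gram matrices and local densities of ramified hermitian lattices in residue characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite unramified extension of $\mathbb{Q}_2$ and let $E=F(\sqrt{2\delta})$, with $\delta$ a unit.
S. Cho computed the local density of every hermitian lattice for $E/F$ by constructing a smooth integral model and analyzing the equations of its special fiber.
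We give a short elementary proof of his formula by computing the probability that a random hermitian matrix is a Gram matrix of the lattice.
The number of points and the maximal reductive quotient of the special fiber are then deduced from the formula, without equations for the model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}
To evaluate the mass of a genus of hermitian lattices, one needs the local density at each finite place.
Gan and Yu \cite{GY} determined these densities except at ramified places of residue characteristic $2$.
Over a finite unramified extension of $\mathbb{Q}_2$, a ramified quadratic extension has ramification break $1$ (\textit{Case 1}) or $2$ (\textit{Case 2}).
Cho settled \textit{Case 1} in \cite{C2} and \textit{Case 2} in \cite{C3}.
For a lattice $L$ of rank $n$, the main result of the latter paper (Theorem 5.2, made explicit by Theorem 4.12) reads
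\begin{equation}\label{main}
\beta_L=f^{N-n^2}\,\#\tilde G(\kappa)=2^{\beta}f^{N}\prod_i f^{-\dim G_i}\,\#G_i(\kappa).
\end{equation}
Here $\kappa$ is the residue field, $f=\#\kappa$, and $\tilde G$ is the special fiber of the smooth integral model of the unitary group.
The integers $N$, $\beta$ and the orthogonal or symplectic groups $G_i$ are read off from a Jordan splitting.

The purpose of this paper is to give a simpler proof of both equalities in \eqref{main}, for every lattice in \textit{Case 2}.
The proof in \cite{C3} constructs the model by congruence conditions, builds characters of its component group case by case, and solves the equations of a unipotent kernel.
We compute $\beta_L$ first.
Up to a constant, $1/\beta_L$ is the volume of the set of Gram matrices of $L$, and Gram--Schmidt orthogonalization makes the Jordan components of a random matrix independent.
To see which choices of components give $L$, we attach a real interval to each indecomposable summand.
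Apart from ranks and types, there is exactly one invariant, a sign, for each connected component of the union of the intervals.
The factor $2^\beta$ appears because $\beta$ of these signs are independent and uniformly distributed.

This calculation uses no group schemes, and the classification it needs is proved here.
Applying it over all unramified extensions gives $\#\tilde G(\kappa)$ and completes the proof of \eqref{main}.
No result of \cite{C2} or \cite{C3} is used.

Section \ref{s2} classifies the lattices, Section \ref{s3} computes $\beta_L$, and Section \ref{s4} compares it with $\#\tilde G(\kappa)$.
Section \ref{s5}, which is not needed for \eqref{main}, recovers the maximal reductive quotient of $\tilde G$.
The examples in Appendix \ref{app} show the method in ranks $1$ and $2$.

\subsection{Acknowledgement of earlier work}
The formula \eqref{main} and the definitions of the types and of the groups $G_i$ are Cho's.
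We know of no earlier proof of it other than that of \cite{C3}.
Kirschmer \cite{K} has a procedure for computing the local factor of a given lattice by comparison with a maximal lattice.

Reading a density as the reciprocal of the volume of a class is a classical idea for quadratic forms; compare \cite{CS1}.
Fiori \cite{F} reduces quadratic densities to a sum over Jordan splittings, and Lemma \ref{gs} is a hermitian reduction of that kind.
Related computations with random $p$-adic matrices appear in \cite{Ko} and \cite{Le}.
Theorem \ref{class} restates a special case of Jacobowitz's classification \cite[Theorem 11.4]{J}.
Trains and sign walking are adapted from the $2$-adic calculus of Conway and Sloane (\cite[Chapter 15]{CS2}, proved in \cite{AGM}), and the Gauss integral in Lemma \ref{gauss} is that of Weil \cite{W}.

The closest recent work is by Cho, Lee and Lee \cite{CLL}, on quadratic lattices over arbitrary dyadic fields.
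They determine the special fiber and the Lie lattice of the smooth model and obtain the density from these.
Section \ref{s5} uses hermitian versions of two of their arguments: differentiating families of reflections, and separating components by unramified descent and Gauss sums.

\section{Structure theorem for hermitian lattices and notations}\label{s2}

\subsection{Notations}
\begin{itemize}
\item $F$ is a finite unramified extension of $\mathbb{Q}_2$, with ring of integers $A$, residue field $\kappa$ of cardinality $f$, and valuation $\ord$, where $\ord 2=1$.
\item $E=F(\pi)$, where $\pi^2=2\delta$ and $\delta\in 1+2A$. This is \textit{Case 2}. We write $B=A[\pi]$, and $\sigma$, $\Tr$, $\Nm$ for the conjugation, trace and norm. The element $\xi=\Nm(\pi)$ is a uniformizer of $A$, and
\begin{equation}\label{trace}
\pi^iB\cap F=2^{\lceil i/2\rceil}A,\qquad \Tr(\pi^iB)=2^{\lceil i/2\rceil+1}A.
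\end{equation}
\item $\chi:F^\times\to\{\pm1\}$ is the nontrivial character with kernel $\Nm(E^\times)$.
\item A lattice is a free $B$-module $L$ of finite rank with a hermitian form $h:L\times L\to B$, linear in the second variable and nondegenerate on $L\otimes_AF$. We put $q(x)=h(x,x)$, and $\oplus$ denotes an orthogonal sum.
\item The \textit{sign} $\chi(L)$ is the value of $\chi$ on a Gram determinant of $L$.
\item $L$ is \textit{$\pi^i$-modular} if its Gram matrices are $\pi^i$ times invertible matrices over $B$.
\end{itemize}

Every unit of $A$ is congruent modulo $4$ to a norm $a^2+\xi b^2$, because $\kappa$ is perfect.
So $\chi$ is nontrivial on $1+4A$.
By Hensel's lemma, the norms $(1+2s)^2=1+4(s+s^2)$, $s\in A$, are the elements $1+4c$ with $\tr\bar c=0$, where $\tr:\kappa\to\mathbb{F}_2$ is the trace. Therefore
\begin{equation}\label{chi}
\chi(1+4c)=(-1)^{\tr\bar c}\qquad(c\in A).
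\end{equation}
Fix $\Delta=1+4\rho$ with $\tr\bar\rho=1$. Then $\chi(\Delta)=-1$, and $F(\sqrt\Delta)/F$ is unramified quadratic.

\subsection{Lattices}\label{lattices}
Let $M\neq0$ be $\pi^i$-modular and put $k=\min_{x\in M}\ord q(x)$.
By \eqref{trace} and the identity $q(x+y)=q(x)+q(y)+\Tr h(x,y)$, the integer $k$ is $\lceil i/2\rceil$ or $\lceil i/2\rceil+1$.
We call $M$ \textit{proper} in the first case and \textit{improper} in the second; the zero lattice is improper.
In any basis, $M$ is proper if and only if some diagonal Gram entry has order $\lceil i/2\rceil$.

\begin{Def}
A \textit{block of scale $i$} is a $\pi^i$-modular lattice of one of the following kinds.
\[
\begin{array}{c|c|c|c}
i&\text{rank}&&r=i+2-2k\\ \hline
\text{even}&1&\text{proper}&2\\
\text{odd}&2&\text{proper}&1\\
\text{even}&2&\text{improper}&0\\
\text{odd}&2&\text{improper}&-1
\end{array}
\]
Its \textit{radius} is $r$, and its \textit{interval} is the real interval
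\[
I(M)=[i-r,\,i+r]=[2k-2,\;2(i-k)+2],
\]
which is empty if $r=-1$ and has even endpoints otherwise.
\end{Def}

Every lattice is an orthogonal sum of blocks.
Indeed, suppose that the values of $h$ generate $\pi^iB$.
If some $q(x)$ generates this ideal, split off $Bx$; otherwise split off $Bx+By$ with $h(x,y)=\pi^i$.
Collecting the blocks of each scale gives a Jordan splitting $L=\bigoplus_i L_i$, where $L_i$ is $\pi^i$-modular of rank $n_i\geq0$. Indices run over $\Z$. Put
\begin{align*}
A_j&=\{x\in L: h(x,L)\subset\pi^jB\}=\textstyle\bigoplus_i\pi^{\max(0,j-i)}L_i,\\
B_j&=\{x\in A_j: q(x)\in\Tr(\pi^jB)\},\qquad X_j=A_{j+1}+\pi A_{j-1}.
\end{align*}
Then $A_j/X_j=L_j/\pi L_j$, so $n_j$ depends only on $L$.
The lattice $B_j$ is the kernel of the additive, Frobenius-semilinear map $2^{-\lceil j/2\rceil}q \bmod 2$ on $A_j$, so $\dim_\kappa A_j/B_j\le1$.
We say that $L_j$ is \textit{of type I} if $A_j\ne B_j$, and \textit{of type II} otherwise.

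A block $M$ of scale $i$ contributes to $A_j$ a summand on which the least order of $q$ is $k+\max(0,j-i)$.
Comparing this with $\lceil j/2\rceil$ gives the following criteria.
\begin{itemize}
\item For $j$ even, $L_j$ is of type I if and only if it is proper.
\item For $j$ odd, $L_j$ is of type I if and only if $j\in I(M)$ for some block $M$.
\end{itemize}
If $j$ is odd or $L_j$ is of type II, we call $L_j$ \textit{bound} when $L_{j-1}$ or $L_{j+1}$ is of type I, and \textit{free} otherwise.
Thus, for $j$ odd, $L_j$ is of type I if and only if it is proper or bound.
These conventions agree with those of \cite{C3}.

\begin{Def}
A \textit{train} of $L$ is a connected component $T$ of the union of the intervals of its blocks.
It is \textit{long} if it is not a point. The number of long trains is denoted by $\beta$.
The \textit{sign} of $T$ is $\epsilon_T=\prod_{i\in T\cap\Z}\chi(L_i)$.
\end{Def}

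The union consists of the intervals $[j-1,j+1]$ with $j$ odd and $L_j$ of type I, together with the even points $i$ with $n_i>0$.
So the trains depend only on the ranks and types.
The one-point trains are the even $i$ for which $L_i$ is nonzero and free of type II.

\begin{Rmk}
In \cite{C3}, $\beta$ counts the $j$ with $L_j$ of type I for which $L_{j+2},L_{j+3},L_{j+4}$ (if $j$ is even), or $L_{j-1},L_{j+1},L_{j+2},L_{j+3}$ (if $j$ is odd), are of type II.
This is the same number.
Long trains correspond to the odd $a$ with $L_a$ of type I and $L_{a+2}$ of type II, and then $L_{a+1}$ and $L_{a+3}$ are of type II as well.
Take $j=a-1$ if $L_{a-1}$ is of type I, and $j=a$ otherwise.
\end{Rmk}

\subsection{The groups $G_i$}
The form $b_i=\pi^{-i}h \bmod\pi$ on $A_i$ has radical $X_i$ and is alternating on $B_i$.
Let $Y_i$ be its radical on $B_i$, and write $\dim_\kappa B_i/Y_i=2m_i$.
For $i$ even, $\bar q_i=2^{-i/2-1}q\bmod2$ is a quadratic form on $B_i/\pi B_i$ with polar form $b_i$.
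It is additive on $Y_i$, and its kernel $Z_i\subset Y_i$ has codimension at most $1$. Put
\[
G_i=\begin{cases}\mathrm{O}(B_i/Z_i,\bar q_i)_{\mathrm{red}}& i\text{ even},\\ \mathrm{Sp}(B_i/Y_i,b_i)& i\text{ odd},\end{cases}
\qquad \gamma_i=f^{-\dim G_i}\,\#G_i(\kappa).
\]

\begin{Lem}\label{groups}
The groups $G_i$ are as follows.
\[
\begin{array}{c|l|c|l}
i&\text{type of }L_i&m_i&G_i\\ \hline
\text{even}&\text{I}&\lfloor (n_i-1)/2\rfloor&\mathrm{SO}(2m_i+1)\\
\text{even}&\text{II, bound}&n_i/2&\mathrm{SO}(2m_i+1)\\
\text{even}&\text{II, free}&n_i/2&\mathrm{O}(L_i/\pi L_i,\bar q_i)\\
\text{odd}&\text{I, free}&\lfloor (n_i-1)/2\rfloor&\mathrm{Sp}(2m_i)\\
\text{odd}&\text{I, bound; or II}&n_i/2&\mathrm{Sp}(2m_i)
\end{array}
\]
\end{Lem}

\begin{proof}
By the definitions, $X_i\subset B_i$ except when $i$ is odd and $L_i$ is bound.
So the image of $B_i$ in $A_i/X_i$ is a hyperplane in the first and fourth rows, and is the whole space in the other rows.
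On a hyperplane, $b_i$ has a radical of dimension at most $1$. This gives $m_i$.

Let $i$ be even. Then $X_i\subset Y_i$.
The form $\bar q_i$ is nonzero on $A_{i+1}$ exactly when $L_{i+1}$ is of type I, and on $\pi A_{i-1}$ exactly when $L_{i-1}$ is of type I.
Hence $Z_i\neq Y_i$ in the first two rows, while $Z_i=Y_i=X_i$ in the third.
\end{proof}

Set $P(n)=\prod_{j=1}^n(1-f^{-j})$ and $Q(m)=\prod_{j=1}^m(1-f^{-2j})$.
The orders of the finite classical groups give $\gamma_i=Q(m_i)$, except in the third row with $n_i>0$.
There $\gamma_i=2Q(m_i)/(1\pm f^{-m_i})$, with the plus sign when $\bar q_i$ is split.

\subsection{The structure theorem}

\begin{Lem}\label{block}
A block is determined up to isometry by its scale, radius and sign.
If $r=-1$, its sign is $\chi(-1)$.
If $r=0$, its sign is $\chi(-1)(-1)^{a}$, where $a\in\mathbb{F}_2$ is the Arf invariant of its form $\bar q_i$.
\end{Lem}

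\begin{proof}
Rank $1$ is clear, so let the rank be $2$. Then $2k>i$.
Choose $x$ with $\ord q(x)=k$, scaled by a unit so that $q(x)\in\xi^k(1+4A)$.
It is primitive, so there is $y$ with $h(x,y)=\pi^i$. Any such pair is a basis, since its Gram determinant has order $i$.
For $s\in A$,
\[
q(x+2s\xi^k\pi^{-i}y)=q(x)+4\xi^k\bigl(s+\xi^{k-i}q(y)s^2\bigr),\qquad \xi^{k-i}q(y)\in2A .
\]
By Hensel's lemma $q$ takes the value $\xi^k$, and we start again with $q(x)=\xi^k$.
If the block is proper, we add a multiple of $x$ to $y$ to make $\ord q(y)>k$, and rescale $y$ by a unit to restore $h(x,y)=\pi^i$.
In all cases the Gram matrix is now
\[
\begin{pmatrix}\xi^k&\pi^i\\ \sigma(\pi^i)&4c\,\xi^{i-k}\end{pmatrix},
\qquad\text{of determinant } -\xi^i(1-4c),
\]
with $c\in A$, and with $c\in2A$ if $r=-1$.

Let $s\in A$, with $s\in 2A$ if $r=-1$.
Replacing $y$ by $(y+2s\pi^i\xi^{-k}x)/(1+2s)$ preserves $h(x,y)$ and divides $1-4c$ by $(1+2s)^2$.
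These squares exhaust the norms in $1+4A$, and those with $s\in2A$ exhaust $1+8A$.
This proves the first assertion.
The others follow from \eqref{chi}, since $\bar q_i=X^2+XY+\bar cY^2$ when $r=0$.
\end{proof}

\begin{Lem}\label{walk}
Let $M$, $M'$ be blocks of scales $i$, $i'$.
In each of the following situations, $M\oplus M'=\tilde M\oplus\tilde M'$ for modular lattices $\tilde M,\tilde M'$ of the same respective scales and ranks, with the stated property.
\begin{enumerate}
\item[(a)] If $I(M)\cap I(M')\ne\emptyset$, then the radii are unchanged and both signs are reversed.
\item[(b)] If $M$ is improper, $M'$ is proper, and either $i'=i$, or $i$ is odd and $i'=i\pm1$, then both $\tilde M$ and $\tilde M'$ are proper.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose $u\in M$ and $u'\in M'$ at which $\ord q$ takes its least values $k$ and $k'$.
Let $t\in\pi^{-\min(i,i')}B$ be such that $\eta=\Nm(t)q(u)q(u')$ lies in $2A$. The sublattices
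\[
\tilde M=\{x+t\,h(u,x)u':x\in M\},\qquad \tilde M'=\{z-\sigma(t)h(u',z)u:z\in M'\}
\]
are orthogonal. The form on $\tilde M$, transported to $M$, is
\begin{equation}\label{newform}
h(x,y)+\eta\,h(x,u)h(u,y)/q(u),
\end{equation}
and likewise for $\tilde M'$ with $u'$ in place of $u$.
Both determinants are multiplied by the unit $1+\eta$, so $\tilde M\oplus\tilde M'=M\oplus M'$.
The values of the added term in \eqref{newform} generate the ideal $\eta\,2^{i-k}B=\eta\,\pi^{i+r-2}B$, and so do its values with $x=y$.
If this ideal lies in $2\pi^iB$, then $\tilde M$ is a block with the same scale and radius as $M$.

(a) The intervals meet, so $r,r'\geq0$ and $k+k'-\min(i,i')\le2$.
As $\kappa$ is perfect, we can choose $t$ with $\eta\equiv4\rho\bmod8$.
The preceding remark applies to both blocks, and $\chi(1+\eta)=-1$.

(b) Take $t=\pi^{-\min(i,i')}$. Then $\ord\eta$ is $1$ if $i$ is even (in which case $r'=2$), and $2$ if $i$ is odd.
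So the remark applies to $M'$.
For $M$ the ideal is $2^{\lceil i/2\rceil}B\subset\pi^iB$.
Since the order of the determinant is unchanged, $\tilde M$ is $\pi^i$-modular. It is proper because $M$ was improper.
\end{proof}

\begin{Lem}\label{gauss}
The signs $\epsilon_T$ do not depend on the Jordan splitting.
\end{Lem}

\begin{proof}
If $T=[a,b]$, then $a-1$ and $b+1$ are odd indices of type II, and $\chi(L_{a-1})=\chi(-1)^{n_{a-1}/2}$ by Lemma \ref{block}.
So it suffices to show that $L'=\bigoplus_{i<j}L_i$ has a well-defined sign whenever $j$ is odd and $L_j$ is of type II.

By \eqref{trace}, there is a character $\theta$ of $F$ which is trivial on $\Tr(\pi^jB)$ but not on $\Tr(\pi^{j-1}B)$.
Put $S(\Lambda)=\int_\Lambda\theta(q(x))\,dx$.
The function $\theta\circ q$ is identically $1$ on $B_j=A_j$, which contains $\bigoplus_{i\ge j}L_i$.
Thus $S(L)$ is a positive multiple of $S(L')$.

In $V'=L'\otimes_AF$, the lattices $L'$ and $D=A_j\cap L'=\bigoplus_{i<j}\pi^{j-i}L_i$ are each other's annihilators under the pairing $\theta(\Tr h(x,y))$.
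Since $\theta\circ q=1$ on $D$,
\[
|S(L')|^2=\int_{L'}\theta(q(y))\int_{L'}\theta(\Tr h(x,y))\,dx\,dy=\vol(L')\vol(D)\neq0 .
\]
For the same reason, the integral of $\theta\circ q$ over $x+D$ vanishes when $x\notin L'$.
So $S(L')=S(\Lambda)$ for every finitely generated $B$-module $\Lambda$ with $L'\subset\Lambda\subset V'$.

Choose an orthogonal basis $(x_a)$ of $V'$ with $q(x_a)\in\{1,\Delta\}$, and take $\Lambda=\bigoplus_a\pi^{-e}Bx_a$ with $e$ large.
Then $S(\Lambda)$ is a positive multiple of $\prod_aS_{q(x_a)}$, where $S_u=\int_{\pi^{-e}B}\theta(u\Nm z)\,dz$.
The norm carries Haar measure on $E$ to a multiple of the restriction to $\ker\chi$ of Haar measure on $F$, because $|z|_E=|\Nm z|_F$.
Hence $S_1+S_\Delta$ is a multiple of $\int_{2^{-e}A}\theta=0$.
It follows that the nonzero number $S(L)$ is a positive multiple of $\chi(L')\,S_1^{\operatorname{rank}L'}$.
Using the same $e$ for two splittings proves the lemma.
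\end{proof}

\begin{Thm}\label{class}
Two lattices are isometric if and only if they have the same ranks $n_i$, the same types, and the same signs $\epsilon_T$.
\end{Thm}

\begin{proof}
We have seen that these data are invariants.
Conversely, decompose a lattice into blocks.
If some $L_i$ of type I contains an improper block $M$, the criteria of Section \ref{lattices} supply a block $M'$ as in Lemma \ref{walk}(b).
Applying that lemma, and splitting $\tilde M$ into two lines if $i$ is even, lowers the number of improper blocks.
So we may assume that all blocks of $L_i$ are proper when $L_i$ is of type I. They are all improper when it is of type II.

The scales and radii of the blocks are now determined by the ranks and types.
The blocks of radius $-1$ are those whose scale lies in no train, and their sign is fixed.
Any two blocks with scale in a train $T$ are joined by a chain of blocks whose consecutive intervals meet.
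By Lemma \ref{walk}(a), the signs of the blocks in $T$ can be changed in any way that preserves their product $\epsilon_T$.
Lemma \ref{block} completes the proof.
\end{proof}

\section{The volume of an isometry class}\label{s3}

Fix a lattice $L$ of rank $n$.
Let $\underline G'$ be the $A$-group scheme $R\mapsto\mathrm{Aut}_{B\otimes_AR}(L\otimes_AR,h\otimes_AR)$.
Its generic fiber is the unitary group, which is connected of dimension $n^2$. The local density is
\[
\beta_L=\lim_{e\to\infty}f^{-en^2}\,\#\underline G'(A/2^eA).
\]
Let $H_n$ be the additive group of hermitian $n\times n$ matrices over $B$, with Haar probability measure $\mu$.
The group $\GL_n(B)$ acts on it by $X\mapsto g^*Xg$, where $g^*=\sigma({}^tg)$, and preserves $\mu$.
The Gram matrices of $L$ form a compact orbit $\Omega_L$.

Modulo $2^e$, the group has $f^{2en^2}P(n)$ elements, the orbit has $f^{en^2}\mu(\Omega_L+2^eH_n)$ elements, and the stabilizer is $\underline G'(A/2^eA)$.
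Letting $e\to\infty$, we obtain
\begin{equation}\label{orbit}
\beta_L^{-1}=\mu(\Omega_L)/P(n).
\end{equation}

\subsection{Reduction to modular matrices}
Let $H_n(i)\subset H_n$ be the subgroup of matrices with entries in $\pi^iB$.
Put $d_i=i\,n_i(n_i-1)/2$, so that $H_{n_i}(i)$ has index $f^{d_i+\lceil i/2\rceil n_i}$ in $H_{n_i}$.

\begin{Lem}\label{gs}
Choose matrices $h_i\in H_{n_i}(i)$ independently and uniformly.
Let $p_L$ be the probability that each $h_i$ is $\pi^i$-modular and $\bigoplus_ih_i\in\Omega_L$. Then
\[
\beta_L^{-1}=\frac{f^{-N_0}\,p_L}{\prod_iP(n_i)},\qquad N_0=\sum_{i<j}i\,n_in_j+\sum_i\bigl(d_i+\lceil i/2\rceil n_i\bigr).
\]
\end{Lem}

\begin{proof}
Let $\Omega\subset H_n$ be any invariant Borel set of matrices with Jordan ranks $(n_j)$.
Let $i$ be least with $n_i>0$, and put $a=n_i$, $b=n-a$.
For $X\in\Omega$, the kernel of $\pi^{-i}X\bmod\pi$ is one of the $f^{ab}P(n)/(P(a)P(b))$ subspaces of dimension $b$ in $\kappa^n$.
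These are permuted transitively by $\GL_n(B)$, so they account for equal parts of $\mu(\Omega)$.
The kernel is spanned by the last $b$ basis vectors exactly when
\[
X=\begin{pmatrix}h_i&C\\C^*&D\end{pmatrix},\qquad h_i\text{ is $\pi^i$-modular},\quad C\equiv0,\ D\equiv0\pmod{\pi^{i+1}}.
\]
Such an $X$ is equivalent to $h_i\oplus D'$, where $D'=D-C^*h_i^{-1}C$.
For fixed $h_i$ and $C$, the map $D\mapsto D'$ is a translation of $H_b(i+1)$, and $C$ ranges over a set of measure $f^{-(i+1)ab}$. Thus
\[
\frac{\mu(\Omega)}{P(n)}=\frac{f^{-iab}}{P(a)}\int_{h_i\ \pi^i\text{-modular}}\frac{\mu\{D'\in H_b(i+1):h_i\oplus D'\in\Omega\}}{P(b)}\,d\mu(h_i).
\]
The inner set is $\GL_b(B)$-invariant, so the formula can be iterated.
Start from $\Omega_L$, renormalize the measure on each $H_{n_i}(i)$, and use \eqref{orbit}.
\end{proof}

\begin{Lem}\label{prob}
Let $X\in H_n(i)$ be uniformly distributed, where $n\geq1$, and $n$ is even if $i$ is odd.
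Below, ``modular'' means $\pi^i$-modular.
\begin{enumerate}
\item[(a)] $X$ is modular with probability $P(n)/Q(\lfloor n/2\rfloor)$.
\item[(b)] For $n$ even, $X$ is modular and improper with probability $f^{-n}P(n)/Q(n/2)$.
\item[(c)] $X$ is modular and proper with probability $P(n)/Q(\lfloor (n-1)/2\rfloor)$. Given this event, the two signs are equally likely.
\item[(d)] Let $i$ be even and let $M$ be an improper modular lattice of rank $n$, with form $\bar q_i$ on $M/\pi M$.
Then $X$ is modular, improper and of sign $\chi(M)$ with probability $f^{-n}P(n)/\gamma$, where $\gamma=f^{-n(n-1)/2}\,\#\mathrm{O}(\bar q_i)(\kappa)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $s_n$ and $a_n$ be the probabilities that a random symmetric, respectively alternating, $n\times n$ matrix over $\kappa$ is invertible.
Splitting off a line or a plane containing the first basis vector gives
\[
s_n=(1-f^{-1})s_{n-1}+f^{-1}(1-f^{1-n})s_{n-2},\qquad a_n=(1-f^{1-n})a_{n-2}.
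\]
By induction, $s_n=\prod_{j\le n,\ j\text{ odd}}(1-f^{-j})=P(n)/Q(\lfloor n/2\rfloor)$. Also $a_n=s_n$ for $n$ even, and $a_n=0$ for $n$ odd.

The matrix $\pi^{-i}X\bmod\pi$ is uniform among symmetric matrices if $i$ is even, and among alternating matrices if $i$ is odd. This gives (a).
With probability $f^{-n}$ the diagonal of $X$ lies in $2^{\lceil i/2\rceil+1}A$. Given this, the reduction is uniform among alternating matrices.
This gives (b), and subtraction gives the probability in (c).

In (d), the same condition on the diagonal makes the residue quadratic form of $X$ uniform among the $f^{n(n+1)/2}$ quadratic forms on $\kappa^n$.
By Lemma \ref{block}, the event occurs exactly when this form is nonsingular with the same Arf invariant as $\bar q_i$, that is, when it is isometric to $\bar q_i$.
There are $f^{n^2}P(n)/\#\mathrm{O}(\bar q_i)(\kappa)$ such forms.

It remains to treat the signs in (c).
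Put $k=\lceil i/2\rceil$, and let $\mathcal D$ be the group of diagonal matrices with entries in $4\xi^{i-k}A\subset\pi^{i+3}B$.
Translation by $\mathcal D$ preserves the set of proper modular matrices.
For $X$ in this set and $t\in\mathcal D$, we have $X^{-1}t\equiv0\bmod\pi^3$, so
\[
\det(X+t)/\det X\equiv1+\sum_a(X^{-1})_{aa}\,t_{aa}\pmod 8 .
\]
The matrix $\xi^iX^{-1}$ equals $g^*Xg$ for $g=\pi^iX^{-1}\in\GL_n(B)$, so it is proper.
Hence the least order of the $(X^{-1})_{aa}$ is $k-i$.
By \eqref{chi}, $t\mapsto\chi(\det(X+t)/\det X)$ is a nontrivial character of $\mathcal D$.
Each sign therefore occupies half of every coset $X+\mathcal D$.
\end{proof}

\subsection{The local density}

\begin{Thm}\label{density}
The local density of $L$ is $\beta_L=2^\beta f^N\prod_i\gamma_i$, where
\[
N=\sum_{i<j}i\,n_in_j+\sum_{i\text{ even}}\frac{i+2}{2}\,n_i+\sum_{i\text{ odd}}\frac{i+3}{2}\,n_i+\sum_id_i-\sum_{L_i\text{ of type I}}n_i .
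\]
\end{Thm}

\begin{proof}
By Theorem \ref{class}, a sum $\bigoplus_i h_i$ of $\pi^i$-modular matrices of sizes $n_i$ lies in $\Omega_L$ if and only if the following conditions hold.
\begin{enumerate}
\item The types are those of $L$. That is, $h_i$ is improper when $L_i$ is of type II, and proper in the first and fourth rows of Lemma \ref{groups}. There is no condition when $i$ is odd and $L_i$ is bound.
\item Each one-point train has the same sign as for $L$.
\item Each long train has the same sign as for $L$.
\end{enumerate}
Modularity and conditions (1) and (2) concern each $h_i$ separately.
By Lemmas \ref{groups} and \ref{prob}, $h_i$ satisfies them with probability $P(n_i)/\gamma_i$ if $L_i$ is of type I, and $f^{-n_i}P(n_i)/\gamma_i$ if $L_i$ is of type II.

Condition on these events; the $h_i$ remain independent.
A long train contains an odd index of type I, which is either free or adjacent to an even index of type I.
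So the train contains an index $i$ at which $h_i$ is required to be proper, and the sign of this $h_i$ is uniform by Lemma \ref{prob}(c).
Since the trains are disjoint, (3) has conditional probability $2^{-\beta}$.
Lemma \ref{gs} now gives the formula with the exponent $N_0+\sum_{L_i\text{ of type II}}n_i$, which equals $N$.
\end{proof}

\section{Comparison of volume forms and final formulas}\label{s4}

We use two general facts, neither of which involves the structure of $L$.
\begin{enumerate}
\item[(F1)] (\cite[Section 7.1, Theorem 5]{BLR}, \cite[Proposition 3.7]{GY}.)
There is a smooth affine $A$-group scheme $\underline G$ with a homomorphism $\underline G\to\underline G'$, an isomorphism on generic fibers, through which every morphism from a smooth $A$-scheme to $\underline G'$ factors uniquely.
It is the unique smooth affine model with $\underline G(R)=\underline G'(R)$ for all \'etale $A$-algebras $R$. We denote its special fiber by $\tilde G$.
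\item[(F2)] (\cite[Lemma 3.4 and Section 3.9]{GY}.)
Let $\omega^{\mathrm{ld}}$ be the invariant volume form on the generic fiber obtained by dividing the standard form of the $A$-module $M_n(B)$ by that of $H_n$, along $g\mapsto g^*hg$.
Let $\omega^{\mathrm{can}}$ generate the invariant volume forms of $\underline G$ over $A$. Then
\[
\int_{\underline G(A)}|\omega^{\mathrm{ld}}|=\beta_L,\qquad\int_{\underline G(A)}|\omega^{\mathrm{can}}|=f^{-n^2}\,\#\tilde G(\kappa).
\]
\end{enumerate}
Let $A^{(e)}$ be the unramified extension of $A$ of degree $e$, with residue field $\kappa^{(e)}$.
Put $\overline G=\prod_iG_i$ and $l=n^2-\dim\overline G$.

\begin{Thm}\label{final}
With $N$ as in Theorem \ref{density}, we have
\[
\beta_L=f^{N}\cdot f^{-n^2}\,\#\tilde G(\kappa),\qquad\text{and}\qquad
\#\tilde G(\kappa^{(e)})=2^\beta f^{el}\,\#\overline G(\kappa^{(e)})\quad\text{for all }e\geq1 .
\]
\end{Thm}

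\begin{proof}
Write $\omega^{\mathrm{ld}}=c\,\omega^{\mathrm{can}}$ with $c\in F^\times$, and put $N'=-\ord c$.
The model and the two forms are compatible with extension to $A^{(e)}$.
So are $A_i$, $B_i$, $Y_i$ and $Z_i$, the last three being kernels of linear or Frobenius-semilinear maps over a perfect field.
Thus $N$, $N'$ and $\beta$ are unchanged, and $\overline G$ is replaced by its base change.
Applying (F2) and Theorem \ref{density} to $L\otimes_AA^{(e)}$ gives
\[
f^{e(N'-N)}\cdot f^{-en^2}\,\#\tilde G(\kappa^{(e)})=2^\beta f^{-e\dim\overline G}\,\#\overline G(\kappa^{(e)}).
\]
A geometrically irreducible variety of dimension $d$ over a finite field of cardinality $t$ has $t^{ed}(1+o(1))$ points over the extension of degree $e$ \cite{LW}.
Apply this to the components of $\tilde G$ and $\overline G$, noting that the identity components are defined over $\kappa$.
It shows that $f^{e(N'-N)}$ stays between two positive constants as $e\to\infty$.
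Hence $N'=N$, and both assertions follow.
\end{proof}

This completes the proof of \eqref{main}.

\section{The special fiber of the smooth integral model}\label{s5}

\subsection{The reductive quotient}
A regular function on the generic fiber which is integral on every $\underline G(A^{(e)})$ is regular on $\underline G$.
Otherwise, clearing its denominator would give, by Hensel's lemma, a nonzero function on the reduced scheme $\tilde G$ vanishing at all $\bar\kappa$-points.
Applying this to matrix coefficients, we see that $\underline G$ acts on the $A$-module $B_i$.
The $\bar\kappa$-points of $\tilde G$ preserve the images of $Y_i$, $Z_i$ and the forms $b_i$, $\bar q_i$.
As $\tilde G$ is reduced, we obtain a homomorphism
\[
\varphi=\prod_i\varphi_i:\tilde G\longrightarrow\overline G .
\]

\begin{Lem}\label{smooth}
The morphism $\varphi$ is smooth, and it is surjective on $\kappa^{(e)}$-points for $e\geq2$.
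\end{Lem}

\begin{proof}
For $v\in B_i$, put $\lambda=q(v)/2$ if $i$ is even, and $\lambda=q(v)/2+u\pi^i$ with $u\in A$ if $i$ is odd.
Then $\Tr\lambda=q(v)$, and $\pi^{-i}\lambda$ is a polynomial over $B$ in $u$ and the $A$-coordinates of $v$.
In the affine space over $A$ with these coordinates, let $R_i$ be the open subscheme where $\Nm(\pi^{-i}\lambda)$ is invertible. The isometries
\[
s(x)=x-\lambda^{-1}h(v,x)\,v
\]
define a morphism $R_i\to\underline G'$, which lifts to $\underline G$ by (F1).

We compute $\varphi(s)$ on points over the rings $A^{(e)}$; this suffices because $R_i$ is smooth.
Let $j\ne i$ and $x\in B_j$.
Since $h(v,B_j)\subset\pi^{\max(i,j)}B$, we have $h(sx-x,B_j)\subset\pi^{j+|i-j|}B$, so $sx-x\in Y_j$.
If $j$ is even, the equality $\bar q_j(sx)=\bar q_j(x)$ then forces $sx-x\in Z_j$. Thus $\varphi_j(s)=1$.
On the space $W=B_i/Z_i$ or $B_i/Y_i$ which defines $G_i$, the map $\varphi_i(s)$ is
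\[
x\mapsto x+\bar q_i(v)^{-1}b_i(v,x)v\quad(i\text{ even}),\qquad x\mapsto x+\bar u^{-1}b_i(v,x)v\quad(i\text{ odd}).
\]
These are all the orthogonal reflections and symplectic transvections.
Over a finite field with more than two elements, they generate the orthogonal and symplectic groups \cite[Chapters 8 and 11]{T}. This proves the surjectivity.

Now work over $\bar\kappa$, put $d=\dim W$, differentiate these families and translate to the identity.
For $i$ odd, varying $u$ shows that the image of $d\varphi$ contains the maps $b_i(v,\cdot)v$. They span a space of dimension $d(d+1)/2=\dim G_i$.
For $i$ even, varying $v$ in the direction $w$ gives
\[
\bar q_i(v)^{-1}\bigl(b_i(v,\cdot)w+b_i(w,\cdot)v\bigr).
\]
The vectors with $\bar q_i(v)\ne0$ span $W$, so these maps span the image of the linear map $\bigwedge^2W\to\mathrm{End}(W)$, $v\wedge w\mapsto b_i(v,\cdot)w+b_i(w,\cdot)v$.
That map is injective because the radical of $b_i$ has dimension at most $1$, and $d(d-1)/2=\dim G_i$.
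So $d\varphi$ is surjective, and $\varphi$ is smooth.
\end{proof}

The kernel $K$ of $\varphi$ is therefore smooth of dimension $l$.
By Theorem \ref{final}, $\#K(\kappa^{(e)})=2^\beta f^{el}$ for $e\geq2$.
Every element of $K(\bar\kappa)$ thus has $2$-power order, so $K$ is unipotent.
Its identity component $K^\circ$ then has $f^{el}$ points over $\kappa^{(e)}$.
Taking $e$ sufficiently divisible, we find that $K$ has $2^\beta$ geometric components.

\subsection{The component group}
Let $\alpha$ be the number of one-point trains. By Lemma \ref{groups}, $\overline G$ has $2^\alpha$ components.
The exact sequence of geometric component groups
\begin{equation}\label{pi0}
\pi_0(K)\longrightarrow\pi_0(\tilde G)\longrightarrow\pi_0(\overline G)\longrightarrow1
\end{equation}
shows that $\#\pi_0(\tilde G)\le2^{\alpha+\beta}$.

\begin{Lem}\label{comp}
The component group of $\tilde G$ is the constant group $(\Z/2\Z)^{\alpha+\beta}$.
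\end{Lem}

\begin{proof}
Decompose $L$ into blocks.
For each train $T$, choose a block $M_T$ with $\emptyset\neq I(M_T)\subset T$, and $v_T\in M_T$ with $\ord q(v_T)$ minimal.
The reflection $s_T(x)=x-2h(v_T,x)v_T/q(v_T)$ preserves $M_T$, since $2\pi^i/q(v_T)\in\pi^rB$ and $r\ge0$. It fixes the other blocks.
The $s_T$ generate a subgroup $(\Z/2\Z)^{\alpha+\beta}$ of $\underline G(A)$, and it suffices to show that this subgroup injects into $\pi_0(\tilde G)$.

Suppose that $g=\prod_{T\in\mathcal S}s_T$ reduces into the identity component. Write $\Fr$ for the Frobenius over $A$ or $\kappa$.
Lang's theorem \cite{La} says that $a\mapsto a^{-1}\Fr(a)$ is surjective on a connected algebraic group over $\kappa$.
So $\Fr(a)=ag$ has a solution in $\tilde G(\bar\kappa)$, and this solution is defined over $\kappa^{(2)}$ because $g^2=1$.
It is a $\kappa$-point of the smooth $A$-scheme obtained by descending $\underline G\otimes_A A^{(2)}$ along $a\mapsto\Fr(a)g$.
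By Hensel's lemma there is a solution $a\in\underline G(A^{(2)})$. Then $a^{-1}$ maps $L$ isometrically onto
\[
L^g=\{x\in L\otimes_AA^{(2)}:\Fr(x)=gx\}.
\]
The lattice $L^g$ is obtained from $L$ by replacing $M_T$ with $M_T^g$ for each $T\in\mathcal S$.
By Galois descent, $M_T^g$ is modular of the same scale and rank as $M_T$.
Its ambient space is obtained from that of $M_T$ by replacing $v_T$ with $\sqrt\Delta\,v_T$ and keeping the orthogonal complement of $v_T$.
So $\chi(M_T^g)=-\chi(M_T)$, and $\epsilon_T$ is reversed for every $T\in\mathcal S$.
By Lemma \ref{gauss}, $\mathcal S$ is empty.
\end{proof}

\subsection{The maximal reductive quotient}

\begin{Thm}\label{structure}
There is a homomorphism $\psi:\tilde G\to(\Z/2\Z)^\beta$ such that
\[
\varphi\times\psi:\tilde G\longrightarrow\prod_{i\text{ even}}\mathrm{O}(B_i/Z_i,\bar q_i)_{\mathrm{red}}\times\prod_{i\text{ odd}}\mathrm{Sp}(B_i/Y_i,b_i)\times(\Z/2\Z)^\beta
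\]
is surjective, with smooth connected unipotent kernel of dimension $l$.
The target is thus the maximal reductive quotient of $\tilde G$.
\end{Thm}

\begin{proof}
By Lemma \ref{comp} and a comparison of orders, the first map of \eqref{pi0} is injective.
So $\pi_0(K)\cong(\Z/2\Z)^\beta$ is a direct factor of the constant group $\pi_0(\tilde G)$.
Let $\psi$ be induced by a projection onto this factor.
Then $\psi|_K$ is surjective with kernel $K^\circ$.
Since $\varphi$ is surjective, so is $\varphi\times\psi$, and its kernel is $K^\circ$.
\end{proof}

\begin{Rmk}
This is the structure found in \cite[Theorem 4.12]{C3}.
That paper also gives equations for $\underline G$ and constructs a particular $\psi$ from Dickson invariants.
We neither need nor reproduce those two descriptions.
\end{Rmk}

\appendix
\section{Examples}\label{app}

\subsection{Rank one}
Let $L$ have Gram matrix $(1)$.
Then $\Omega_L=\Nm(B^\times)$ has measure $P(1)/2$, and \eqref{orbit} gives $\beta_L=2$.
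In Theorem \ref{density} there is one train, $[-2,2]$, while $N=0$ and all $G_i$ are trivial.
Theorem \ref{final} gives $\#\tilde G(\kappa)=2f$, as in \cite[Appendix B]{C3}.

\subsection{Rank two}
Let $L$ be the block of scale $1$ and radius $-1$. It has no train.
Its Gram matrices are those with diagonal entries in $4A$ and off-diagonal entries in $\pi B^\times$.
So $\mu(\Omega_L)=f^{-5}(1-f^{-1})$ and $\beta_L=f^5(1-f^{-2})$, in agreement with $N=5$ and $G_1=\mathrm{Sp}(2)$.

Finally, let $L=(1)\oplus(\xi^j)$ with $j\geq1$.
Here $N=j$ and all $G_i$ are trivial.
The intervals $[-2,2]$ and $[2j-2,2j+2]$ meet exactly when $j\le2$, which is also when $1+\xi^j\Nm(t)$ can fail to be a norm for some $t\in B$.
Hence $\beta_L=2f^j$ for $j\le2$, and $\beta_L=4f^j$ for $j\geq3$.

\begin{thebibliography}{AGM15}

\bibitem[AGM15]{AGM} D. Allcock, I. Gal, and A. Mark, \textit{The Conway--Sloane calculus for 2-adic lattices}, arXiv:1511.04614.

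\bibitem[BLR90]{BLR} S. Bosch, W. L\"utkebohmert, and M. Raynaud, \textit{N\'eron Models}, Ergeb. Math. Grenzgeb. (3) 21, Springer, Berlin, 1990.

\bibitem[Cho16]{C2} S. Cho, \textit{Group schemes and local densities of ramified hermitian lattices in residue characteristic 2 Part I}, Algebra \& Number Theory 10, 451--532, 2016.

\bibitem[Cho18]{C3} S. Cho, \textit{Group schemes and local densities of ramified hermitian lattices in residue characteristic 2 Part II, Expanded version}, arXiv:1806.00726.

\bibitem[CLL26]{CLL} S. Cho, C.-H. Lee, and J. Lee, \textit{A uniform closed formula for local densities of dyadic quadratic lattices}, arXiv:2612.10202.

\bibitem[CS88]{CS1} J. H. Conway and N. J. A. Sloane, \textit{Low-dimensional lattices IV: The mass formula}, Proc. Roy. Soc. London Ser. A 419, 259--286, 1988.

\bibitem[CS99]{CS2} J. H. Conway and N. J. A. Sloane, \textit{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, New York, 1999.

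\bibitem[Fio14]{F} A. Fiori, \textit{Arithmetic volumes for lattices over $p$-adic rings}, J. Number Theory 141, 2014.

\bibitem[GY00]{GY} W. T. Gan and J.-K. Yu, \textit{Group schemes and local densities}, Duke Math. J. 105, 497--524, 2000.

\bibitem[Jac62]{J} R. Jacobowitz, \textit{Hermitian forms over local fields}, Amer. J. Math. 84, 441--465, 1962.

\bibitem[Kir16]{K} M. Kirschmer, \textit{Definite quadratic and hermitian forms with small class number}, Habilitationsschrift, RWTH Aachen, 2016.

\bibitem[Kov20]{Ko} V. Kovaleva, \textit{On the distribution of equivalence classes of random symmetric $p$-adic matrices}, arXiv:2008.10732.

\bibitem[Lan56]{La} S. Lang, \textit{Algebraic groups over finite fields}, Amer. J. Math. 78, 555--563, 1956.

\bibitem[LW54]{LW} S. Lang and A. Weil, \textit{Number of points of varieties in finite fields}, Amer. J. Math. 76, 819--827, 1954.

\bibitem[Lee22]{Le} J. Lee, \textit{Universality of the cokernels of random $p$-adic Hermitian matrices}, arXiv:2205.09368.

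\bibitem[Tay92]{T} D. E. Taylor, \textit{The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.

\bibitem[Wei64]{W} A. Weil, \textit{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111, 143--211, 1964.

\end{thebibliography}
\end{document}
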